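# Baryogenesis from L-violating Higgs-doublet decay at large Yukawa couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lepton-number violating part of low-scale leptogenesis beyond the weak-coupling expansion. For one lepton flavour and any number of right-handed (RH) neutrinos we obtain the optimal upper bound on the CP asymmetry. It is linear in $m_N/T$, although the L-violating rate is quadratic. For three RH neutrinos that fit the neutrino data we then solve the density-matrix equations at large active-sterile mixing $U$, with a bound on the error. We prove that the largest attainable baryon asymmetry falls exactly as $1/U$, provided that no lepton flavour decouples and that the mass splittings are at most of the order of the thermal masses. The leading term is purely L-violating, survives for massless light neutrinos, and is absent with two RH neutrinos. With the Higgs-decay rates it reaches $n_B/s\simeq 4\times10^{-9}\,\mathrm{GeV}/(U m_N)$.

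## I. Introduction

RH neutrinos in the GeV range can generate the baryon asymmetry while they approach equilibrium. In the Akhmedov-Rubakov-Smirnov mechanism [1,2] all processes conserve a total lepton number that counts the RH-neutrino helicities, and the asymmetry relies on lepton-flavour effects. Hambye and Teresi showed [3,4] that the Higgs-doublet decays which violate this number also matter, although their rate is smaller than the L-conserving (LC) one by a factor $m_N^2/T^2$. For two RH neutrinos they computed the L-violating (LV) asymmetry at fourth order in the Yukawa couplings, and found numerically that it dominates at large couplings.

LV rates are now part of the standard kinetic equations [5–8]. For two RH neutrinos, large couplings were treated semi-analytically without LV rates in [9]. Hernández, López-Pavón, Rius and Sandner [10] included these rates and gave analytic approximations in all washout regimes. In that model CP violation at large mixing is suppressed by $m_\nu/(m_NU^2)$, and leptogenesis puts an upper bound on $U^2$.

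With three RH neutrinos, numerical scans find viable mixings that are larger by orders of magnitude [11–13]. Drewes, Georis and Klarić [12] attribute this to hierarchical flavour washout, to level crossings, and to a weakly coupled third state that mixes with a pseudo-Dirac pair. The CP-violating combinations of the perturbative solution are known [14]. To our knowledge, the equations have not been solved analytically at large mixing, and the decrease of the maximal asymmetry with $U$ has not been determined.

This paper has two aims. The first is to find how large the LV CP asymmetry can be, in the spirit of the Davidson-Ibarra bound [15] but to all orders in the couplings that enter the kinetic equations. The answer is Eq. (7). The second is to solve the three-neutrino problem at large mixing. The solution is Eq. (14), and Eq. (16) shows that its scaling with $U$ is optimal.

Several ingredients are known. Leptogenesis from a weakly coupled state next to a strongly coupled pair was studied in [16,17], and the small washout of a pseudo-Dirac pair in [18]. The proof of Eq. (7) adapts the Bell-Steinberger argument [19] to the two helicities. The proof of Eq. (16) uses the modified-entropy method of [20].

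## II. Density-matrix equations

We consider the type-I seesaw with Yukawa couplings $h_{l\alpha}$ and RH-neutrino masses close to $m_N\ll T$. Let $u_l$ be the vector with components $h^*_{l\alpha}$, and set $P_l=u_lu_l^\dagger$ and $P=\sum_lP_l$. At momentum $k$, the plasma enters through two rates $\gamma_{LC},\gamma_{LV}>0$ and two thermal potentials $V_{LC},V_{LV}$, all with the Yukawa couplings factored out. We define

$$
g_X=\tfrac12\gamma_X+iV_X,\qquad K=iE+g_{LC}P+g_{LV}P^*,\qquad J_l=\gamma_{LC}P_l-\gamma_{LV}P_l^*, \tag{1}
$$

where $E=\mathrm{diag}(m_{N_\alpha}^2)/2k$.

Let $f$ be the Fermi-Dirac distribution and $w=f(1-f)$. The departures $\rho$ and $\bar\rho$ of the two helicity density matrices from equilibrium, and the yields $Y_l$ of $L_l-B/3$, obey

$$
\begin{aligned}
\dot\rho&=-K\rho-\rho K^\dagger+w\textstyle\sum_l\mu_lJ_l,\\
\dot{\bar\rho}&=-K^T\bar\rho-\bar\rho K^*-w\textstyle\sum_l\mu_lJ_l^*,\\
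\dot Y_l&=\int_k\Big[\mathrm{tr}(J_l\rho-J_l^*\bar\rho)-2w\mu_l(\gamma_{LC}+\gamma_{LV})|u_l|^2\Big].
\end{aligned}\tag{2}
$$

Here $\int_k=s^{-1}\int d^3k/(2\pi)^3$, with $s$ the entropy density. The chemical potentials $\mu_l$ are in units of $T$, and $Y_l=\sum_m\Xi_{lm}\mu_m$ with a constant positive susceptibility matrix $\Xi$. The baryon yield is $Y_B=-\frac{28}{79}\sum_lY_l$ at $T_s=131.7$ GeV.

These are the equations of [4] in the standard linearized form [8,12], with momentum dependence, thermal masses and spectators included. They neglect terms of order $\mu\rho$, terms of order $h^2\Delta m_N$, and the mass dependence of $f$.

All our statements refer to Eq. (2). We allow any smooth functions $\gamma_X$ and $V_X$, so scatterings can be included along with decays. We allow any finite number of momentum bins, a single bin being the usual momentum average. The evolution starts at a finite temperature $T_{in}$ with no RH neutrinos, so that $\rho=\bar\rho=-f\,\mathrm I$ and $\mu_l=0$.

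For $x=(\rho,\bar\rho,\mu_l)$ define $\|x\|^2=\int_k \mathrm{tr}(\rho^2+\bar\rho^2)/w+\sum_{lm}\mu_l\Xi_{lm}\mu_m$. With $\psi=\rho/w$ and $\bar\psi=\bar\rho/w$, Eq. (2) gives

$$
\begin{aligned}
\frac12\frac{d\|x\|^2}{dt}=-\sum_l\int_kw\Big[&\gamma_{LC}\big(|(\psi-\mu_l)u_l|^2+|(\bar\psi+\mu_l)u_l^*|^2\big)\\
+\,&\gamma_{LV}\big(|(\psi+\mu_l)u_l^*|^2+|(\bar\psi-\mu_l)u_l|^2\big)\Big].
\end{aligned}\tag{3}
$$

This linearized H-theorem will control all the errors.

## III. The CP asymmetry at arbitrary Yukawa couplings

The two helicities evolve with $K$ and $K^T$, which have the same eigenvalues. Consider an eigenvalue $i\omega$ with width $\Gamma=-2\,\mathrm{Im}\,\omega>0$, and let $\phi$ and $\bar\phi$ be the corresponding unit eigenvectors. Their LC and LV amplitudes are

$$
a_l=\sqrt{\tfrac{\gamma_{LC}}{\Gamma}}\,u_l^\dagger\phi,\quad b_l=\sqrt{\tfrac{\gamma_{LV}}{\Gamma}}\,u_l^T\phi,\quad \bar a_l=\sqrt{\tfrac{\gamma_{LC}}{\Gamma}}\,u_l^T\bar\phi,\quad \bar b_l=\sqrt{\tfrac{\gamma_{LV}}{\Gamma}}\,u_l^\dagger\bar\phi .\tag{4}
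$$

The Hermitian part of $K$ gives $|a|^2+|b|^2=|\bar a|^2+|\bar b|^2=1$. For $\rho=c\,\phi\phi^\dagger$, $\bar\rho=c\,\bar\phi\bar\phi^\dagger$ and $\mu_l=0$, Eq. (2) produces lepton number at the rate $2\epsilon\Gamma c$, where

$$
\epsilon=|\bar b|^2-|b|^2=|a|^2|\bar b|^2-|\bar a|^2|b|^2 .\tag{5}
$$

This is the flavour-summed CP asymmetry of the mode.

Since $E$ is real, $K+K^*=GP+G^*P^*$ with $G=g_{LC}+g_{LV}^*$. The matrix element of this identity between $\bar\phi$ and $\phi$ is

$$
G\,\bar b^\dagger a+G^*\,\bar a^\dagger b=\sqrt{\gamma_{LC}\gamma_{LV}}\;\bar\phi^\dagger\phi .\tag{6}
$$

For one flavour it follows that $\big||a\bar b|-|\bar ab|\big|\le\sqrt{\gamma_{LC}\gamma_{LV}}/|G|$. The Cauchy-Schwarz inequality gives $|a\bar b|+|\bar ab|\le1$. The product of these two inequalities is

$$
\boxed{\;|\epsilon|\le\epsilon_{\max}=\frac{2\sqrt{\gamma_{LC}\gamma_{LV}}}{\sqrt{(\gamma_{LC}+\gamma_{LV})^2+4(V_{LC}-V_{LV})^2}}\;}\tag{7}
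$$

for any number of RH neutrinos, any splittings and any couplings.

Appendix A.1 shows that the constant is optimal: three RH neutrinos approach it arbitrarily closely. It also treats several flavours. If, for both helicities, at most a fraction $r_\perp$ of the width goes into flavours orthogonal to one chosen direction, then

$$
|\epsilon|\le\epsilon_{\max}+3r_\perp .\tag{8}
$$

## IV. Analytic solution in the strong-washout regime with three RH neutrinos

We write the Casas-Ibarra matrix [21] as one complex rotation between two real ones [12], and call $\lambda$ the exponential of the modulus of the imaginary part of its angle. To the accuracy of Eq. (2), every Yukawa matrix that fits the neutrino data then has the form

$$
u_l=y_l\,e_1+y_l'\,e_3+y_l''\,e_2,\qquad y_l=O(\lambda),\quad y_l'=O(1),\quad y_l''=O(1/\lambda).\tag{9}
$$

The basis is orthonormal, with $e_2=e_1^*$ and $e_3$ real. This is the familiar pseudo-Dirac pair plus a weakly coupled state [22].

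With $y^2=\sum_l|y_l|^2$ and $v=246$ GeV, the total mixing is $U^2\simeq y^2v^2/2m_N^2$, so $U\propto\lambda$. A small real rotation, $e_3\to e_3+\zeta e_1+\zeta^*e_2$, shifts $y'_l$ by a complex multiple of $y_l$. We use it, with $\zeta=O(1/\lambda)$, to set $\sum_ly_l^*y_l'=0$. We assume that no flavour decouples, meaning that the ratios $|y_l|/y$ stay away from zero.

In this basis, up to a multiple of the identity,

$$
E=\begin{pmatrix}0&\xi&\eta\\ \xi^*&0&\eta\\ \eta&\eta&\Delta\end{pmatrix},\tag{10}
$$

where the phase of $e_1$ is chosen so that $\eta\ge0$. We write $\bar\rho$ in the complex-conjugate basis, in which $\xi\to\xi^*$.

With two RH neutrinos the phase of $\xi$ can be removed, and CP violation needs the tiny couplings $y''_l$. With three, this phase is physical even for $y'_l=y''_l=0$.

The large couplings $y_l$ conserve the Dirac lepton number

$$
Y_D=\sum_lY_l+\int_k(\rho_{11}-\rho_{22}-\bar\rho_{11}+\bar\rho_{22})\equiv\chi_D\,\mu ,\tag{11}
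$$

where $\chi_D=\chi+4\int_kw$ and $\chi=\sum_{lm}\Xi_{lm}$. They also conserve $c=(\rho_{33}+\bar\rho_{33})/2$ and $\delta=\rho_{33}-\bar\rho_{33}$. The slow variables are therefore $\mu$, $c$ and $\delta$.

Define

$$
d_1=y^2g_{LC}-i\Delta,\qquad d_2=y^2g_{LV}-i\Delta,\qquad d_0=d_1+d_2^*,\qquad R_i=\mathrm{Re}\,\frac1{d_i}>0,\tag{12}
$$

and, with $y'^2=\sum_l|y_l'|^2$,

$$
\begin{aligned}
\Gamma_{LC}&=2\eta^2R_1+y'^2\gamma_{LC}, & W&=2|\xi|^2R_0,\\
\Gamma_{LV}&=2\eta^2R_2+y'^2\gamma_{LV}, & S&=16\,\eta^2\,\mathrm{Im}\,\xi\;R_1R_2 .
\end{aligned}\tag{13}
$$

We also write $\Gamma=\Gamma_{LC}+\Gamma_{LV}$ and $\tilde\Gamma=\Gamma_{LC}-\Gamma_{LV}$.

*Suppose that $\xi,\eta=O(\lambda)$ and $\Delta=O(\lambda^2)$. Then $Y_B=-\frac{28}{79}\chi\mu+O(\lambda^{-2})$, where $\mu$ is given by*

$$
\boxed{\;
\begin{aligned}
c&=-f\,e^{-\int\Gamma dt},\qquad\quad \dot\delta=-\Gamma\delta+2w\tilde\Gamma\mu,\\
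\chi_D\,\dot\mu&=\int_k\big[\,S\,c+\tilde\Gamma\delta-2w(4W+\Gamma)\mu\,\big],
\end{aligned}\;}\tag{14}
$$

*with $\mu=\delta=0$ initially.* The proof is in Appendix A.2.

The rates $\Gamma$ and $W$ stay finite as $\lambda\to\infty$, although the LC and LV rates of the pair both grow as $\lambda^2$. The source $S$ is of order $1/\lambda$. It is proportional to $\gamma_{LC}\gamma_{LV}$, and it involves neither the flavour ratios nor the light-neutrino parameters. The leading asymmetry is thus the single-flavour LV effect of [3,4].

For $|\xi|/\lambda$ large but fixed, the term in $W$ dominates the relaxation and Eq. (14) gives

$$
\mu\simeq\frac{\int_kS\,c}{8\int_kwW}.\tag{15}
$$

This does not vanish if $\eta\,\mathrm{Im}\,\xi\neq0$, because $Sc$ has a fixed sign. An asymmetry of order $1/\lambda$ is therefore attained. Appendix A.3 shows that no other choice of splittings, up to the size of the thermal masses, improves on this scaling.

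*Take the supremum over all splittings with $|\xi|,\eta,|\Delta|\le C\lambda^2$, for any fixed $C>0$. Then, for large $\lambda$,*

$$
\boxed{\;\frac{C_1}{U}\le\sup|Y_B|\le\frac{C_2}{U}\;}\tag{16}
$$

*with positive constants $C_1$ and $C_2$ that do not depend on $U$.* These constants, like the error in Eq. (14), depend on the quantities held fixed, such as $m_N$, $T_{in}$, the rates and the flavour ratios.

## V. Phenomenology

We now use one momentum bin and the Higgs-decay reaction densities of [4], $3.26\times10^{-4}T^4$ and $3.35\times10^{-3}m_N^2T^2$, divided by the equilibrium density. We add the thermal potential $V_{LC}=T^2/8k$ [2], with $\langle T/k\rangle=0.46$. This gives

$$
\gamma_{LC}=3.57\times10^{-3}\,T,\qquad\gamma_{LV}=3.67\times10^{-2}\,\frac{m_N^2}{T},\qquad V_{LC}=0.0575\,T .\tag{17}
$$

We take $V_{LV}$ to scale like $\gamma_{LV}$ and drop relative corrections of order $m_N^2/T^2$. The equilibrium yield is $Y_{eq}=\int_kf=1.95\times10^{-3}$, and the Hubble rate is $T^2/M_0$ with $M_0=7\times10^{17}$ GeV.

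### A. One lepton flavour: comparison with the weak-washout result

Let $A(\omega)=u^\dagger(\omega-E)^{-1}u$ and $B(\omega)=u^T(\omega-E)^{-1}u$. The eigenvalue equation implies

$$(i-g_{LV}A)\,u^T\phi=g_{LC}B\,u^\dagger\phi .$$

For the other helicity $B(\omega)$ is replaced by $B(\omega^*)^*$. For generic couplings this gives the exact relation

$$
\left|\frac{b\,\bar a}{a\,\bar b}\right|=\left|\frac{B(\omega)}{B(\omega^*)}\right| .\tag{18}
$$

For two weakly coupled RH neutrinos, $\omega$ lies close to a pole of $B$. Expanding Eq. (18) there gives, for each of the two modes,

$$\epsilon\Gamma=-\frac{2\gamma_{LC}\gamma_{LV}\,\mathrm{Im}[(h^\dagger h)_{12}^2]}{E_2-E_1}.$$

The lepton yield then grows at the rate $-4Y_{eq}\,\epsilon\Gamma$. Its time integral is the LV asymmetry derived in the appendix of [4], with the same sign and coefficient.

Extrapolating this formula to the resonance $E_2-E_1\sim|h|^2|G|$ suggests $\epsilon\sim\gamma_{LV}/|G|\simeq0.6\,m_N^2/T^2$. The true maximum is

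$$
\epsilon_{\max}\simeq0.2\,\frac{m_N}{T},\tag{19}
$$

about 40 times larger for $m_N=1$ GeV at $T_s$. The reason is that strong LC interactions push the long-lived mode almost orthogonal to $u$. Its LC and LV widths can then be comparable, and no small branching ratio has to be paid.

### B. Three lepton flavours: comparison of two and three RH neutrinos

The two-neutrino model corresponds to $\eta=y'=0$. Then $S=0$ and the $1/U$ term is absent, in line with the suppression found in [10].

For three RH neutrinos we take $\Delta=0$ and $y'=0$, which is allowed if the lightest neutrino is massless. Then $\tilde\Gamma\simeq-\Gamma$ and $R_0\simeq R_1$. The CP asymmetry of the slow mode is $\epsilon=S/2\Gamma=4R_1\,\mathrm{Im}\,\xi$.

The Standard Model susceptibilities [23] give $\chi=79T^3/66s$, and $\int_kw=T^3/12s$. Hence

$$Y_B=-\tfrac{28}{101}\,Y_D,\qquad \sigma\equiv\frac{2\int_kw}{\chi_D}=\tfrac{11}{101}.$$

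With $z=T_s/T$ and $T_{in}\gg T_s$, the time dependence is

$$\epsilon=\epsilon_sz^2,\qquad\int\Gamma\,dt=\tau_Nz^3,\qquad4\sigma\int W\,dt=\tau_Wz^5.$$

The numbers $\tau_N$ and $\tau_W$ can be chosen freely through $\eta$ and $|\xi|$. Eliminating $|\xi|$, and writing $\varphi=\arg\xi$,

$$
|\epsilon_s|=|\sin\varphi|\sqrt{\frac{10\,\tau_WT_s^2R_1(T_s)}{\sigma M_0}}\simeq1.7\times10^{-5}\,\sqrt{\tau_W}\,|\sin\varphi|\,\frac{\rm GeV}{U m_N}.\tag{20}
$$

In the variables $\mu$ and $-\delta$, the off-diagonal coefficients of Eq. (14) are positive. Both variables therefore keep the sign of the source, and dropping $\tilde\Gamma\delta$ can only reduce $|\mu|$. Thus

$$
\begin{aligned}
|Y_B|&\ge\frac{56}{101}Y_{eq}|\epsilon_s|\int_0^1dz\,3\tau_Nz^4\,e^{-\tau_Nz^3-\sigma\tau_N(1-z^3)-\tau_W(1-z^5)}\\
&\ge\frac{56}{101}Y_{eq}|\epsilon_s|\,\frac{3\tau_N}{5}\,e^{-(5+3\sigma)\tau_N/8-\tau_W/2}.
\end{aligned}\tag{21}
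$$

The second line is Jensen's inequality for the measure $5z^4dz$. For $\tau_N=1.5$ and $\tau_W=1$,

$$
|Y_B|\gtrsim3.6\times10^{-9}\,|\sin\varphi|\;\frac{\rm GeV}{U\,m_N}.\tag{22}
$$

The expansion behind Eq. (14) requires $|\xi|^2\ll|d_1d_2|$. For these parameters this holds when $U^2\gg10^{-3}(\mathrm{GeV}/m_N)^4$. As an example, $m_N=10$ GeV and $U^2=10^{-6}$ give $|Y_B|\gtrsim3.6\times10^{-7}|\sin\varphi|$, up to four thousand times the observed $0.86\times10^{-10}$.

For a maximal phase, Eq. (22) exceeds the observed value whenever $Um_N\lesssim40$ GeV. Leptogenesis by itself therefore places no upper limit on $U^2\ll1$ at such masses, even without a flavour hierarchy or a level crossing. This extends beyond the range $\lambda\le e^{10}$ sampled in [12], which corresponds to $U^2\lesssim10^{-3}$ at 10 GeV.

The price is a nearly degenerate spectrum, with a pair splitting $\Delta m_N/m_N\simeq2\times10^{-5}\,U\,\mathrm{GeV}/m_N$. For $U^2\gtrsim2\times10^{-4}$, its contribution $U^2\Delta m_N$ to the light-neutrino masses must be partly cancelled, which the Casas-Ibarra form does automatically.

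## VI. Conclusions

The CP asymmetry of L-violating Higgs-doublet decay obeys the optimal bound (7), which is of first order in $m_N/T$. With three RH neutrinos, the same mechanism supplies the entire leading asymmetry at large mixing. That asymmetry is given by Eq. (14), and its maximum decreases exactly as $1/U$. This turns the mild LV washout observed numerically in [4] into a scaling law, and gives an analytic reason why three RH neutrinos allow much larger mixings than two.

The results have the following limits. Eq. (7) concerns instantaneous eigenmodes and is not by itself a bound on $Y_B$. Eq. (16) does not cover a decoupled flavour or splittings far above the thermal masses. The numbers of Sec. V use symmetric-phase decay rates and sudden sphaleron freeze-out, and we have not compared them with a numerical integration. More complete rates can be inserted directly into Eqs. (7) and (13), and do not change the $1/U$ law.

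## Appendix A: Derivation of the bounds and of the analytic solution

### 1. Optimality of Eq. (7), and several flavours

Take one flavour with $u=e_1$, absorbing $y$ into the rates, and take $E$ from Eq. (10) with $\xi=i\xi_0$ and $\xi_0$ real. As $\eta\to0$, the mode close to $e_3$ has $(\phi_1,\phi_2)\propto(d_2+\xi_0,\;d_1-\xi_0)$. For the other helicity $\xi_0\to-\xi_0$. Using $2\,\mathrm{Re}\,d_1=\gamma_{LC}$ and $2\,\mathrm{Re}\,d_2=\gamma_{LV}$, we find

$$
\epsilon\to\frac{2\gamma_{LC}\gamma_{LV}\,\xi_0}{\gamma_{LC}|d_2|^2+\gamma_{LV}|d_1|^2+(\gamma_{LC}+\gamma_{LV})\xi_0^2}.\tag{A1}
$$

The minimum over $\Delta$ of the first two terms in the denominator is $\gamma_{LC}\gamma_{LV}|G|^2/(\gamma_{LC}+\gamma_{LV})$. The maximum over $\xi_0$ is then $\sqrt{\gamma_{LC}\gamma_{LV}}/|G|=\epsilon_{\max}$.

For Eq. (8), rotate the flavours so that the chosen direction is $l=1$. This leaves $K$ and $\epsilon$ unchanged. By Cauchy-Schwarz, the other flavours contribute at most $|G|r_\perp$ to the left side of Eq. (6). The argument of Sec. III then gives

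$$\big||a_1\bar b_1|^2-|\bar a_1b_1|^2\big|\le\epsilon_{\max}+r_\perp .$$

The remaining terms of Eq. (5) add up to at most $1-(1-r_\perp)^2\le2r_\perp$ in modulus.

### 2. Derivation of Eq. (14)

We rescale time to $0\le t\le1$. The symbol $\kappa$ denotes a positive constant that may decrease from line to line.

For $y'=y''=0$, the right side of Eq. (3) vanishes exactly on the diagonal states with

$$\mu_l=\mu,\qquad\rho_{11}=-\rho_{22}=-\bar\rho_{11}=\bar\rho_{22}=w\mu .$$

Let $\Pi$ be the orthogonal projector on these states, and $Q=1-\Pi$. The coordinates of $\Pi x$ are the slow variables $\mu,c,\delta$. The fast part $Qx$ is damped at a rate of at least $\kappa\lambda^2$.

With $p_i=\rho_{ii}$, and still for $y'=y''=0$, the off-diagonal entries obey

$$
\begin{aligned}
\dot\rho_{12}&=-d_0\rho_{12}+i\xi(p_1-p_2)-i\eta(\rho_{32}-\rho_{13}),\\
\dot\rho_{13}&=-d_1\rho_{13}+i\eta(p_1-p_3)-i\xi\rho_{23}+i\eta\rho_{12},\\
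\dot\rho_{23}&=-d_2\rho_{23}+i\eta(p_2-p_3)-i\xi^*\rho_{13}+i\eta\rho_{21}.
\end{aligned}\tag{A2}
$$

The slow variables obey

$$
\begin{gathered}
\dot p_3=2\eta\,\mathrm{Im}(\rho_{13}+\rho_{23}),\qquad\dot Y_D=\int_k(j-\bar j),\\
j=-4\,\mathrm{Im}(\xi^*\rho_{12})-2\eta\,\mathrm{Im}(\rho_{13}-\rho_{23}).
\end{gathered}\tag{A3}
$$

The barred equations follow from $\xi\to\xi^*$ and $\mu\to-\mu$.

The small couplings add four kinds of terms to $P_l$:

- **(a)** The term $|y_l'|^2e_3e_3^\dagger$ is $O(1)$. Between slow variables it gives the $y'^2$ terms of Eq. (13).
- **(b)** The terms $y_ly_l'^*$ are $O(\lambda)$ but cancel in $P$. They only connect the differences $\mu_l-\mu$ with off-diagonal entries, so they act among fast variables.
- **(c)** The terms $y_ly_l''^*$ are $O(1)$ and sit in the 12 entry. The only slow variable they act on is $\mu$. They enter the slow equations only multiplied by $\rho_{12}$ or $\bar\rho_{12}$.
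- **(d)** The remaining terms are either off-diagonal and $O(1/\lambda)$, or $O(\lambda^{-2})$.

By Eq. (3), all variables are bounded. The off-diagonal entries start from zero and are driven at order $\lambda$, so they are $O(1/\lambda)$. Hence the slow variables have bounded derivatives, and the diagonal fast variables $q$ are driven at order one. It follows that $q=O(\lambda^{-2})+O(e^{-\kappa\lambda^2t})$.

We now solve Eq. (A2) iteratively, with the time derivatives and $q$ set to zero. At order $1/\lambda$,

$$
\rho^{(1)}_{12}=\frac{2i\xi w\mu}{d_0},\qquad\rho^{(1)}_{13}=\frac{i\eta(w\mu-p_3)}{d_1},\qquad\rho^{(1)}_{23}=-\frac{i\eta(w\mu+p_3)}{d_2}.\tag{A4}
$$

At order $\lambda^{-2}$, using $d_0=d_1+d_2^*$,

$$
\rho^{(2)}_{12}=\frac{\eta^2p_3}{d_1d_2^*},\qquad\rho^{(2)}_{13}=-\frac{\xi\eta p_3}{d_1d_2},\qquad\rho^{(2)}_{23}=-\frac{\xi^*\eta p_3}{d_1d_2},\tag{A5}
$$

plus terms proportional to $\mu$, which include those from (c).

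Let $r$ be the difference between the exact off-diagonal entries and $\rho^{(1)}+\rho^{(2)}$. It starts at $O(1/\lambda)$ and obeys

$$\dot r=-d\,r+O(\lambda)\,r+O(\lambda)\,q+O(1/\lambda),$$

where $d$ stands for the relevant $d_i$. The last term contains the time derivatives of $\rho^{(1)}$ and $\rho^{(2)}$. Therefore $r=O(\lambda^{-3})+O(\lambda^{-1}e^{-\kappa\lambda^2t})$. In the slow equations $r$ has a coefficient $O(\lambda)$ and $q$ a coefficient $O(1)$. Their integrated effect is $O(\lambda^{-2})$.

Inserting Eq. (A4) into Eq. (A3), and adding (a), gives Eq. (14) without the term $Sc$. At this order $\mu$ and $\delta$ have no source, so they are $O(1/\lambda)$. In the $O(1/\lambda)$ terms we may therefore set $\mu=0$ and $p_3=\bar p_3=c$, and use the leading form of $c$.

Eq. (A5) contributes to $\dot p_3$ only through $\xi+\xi^*$, which cancels in $\dot\delta$. Its contribution to $j-\bar j$ is

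$$
8\eta^2c\;\mathrm{Im}\,\xi\;\mathrm{Re}\Big(\frac1{d_1d_2^*}+\frac1{d_1d_2}\Big)=S\,c .
$$

Finally, $\sum_lY_l=\chi\mu+O(q)$. This proves Eq. (14) with the stated error.

### 3. The upper bound in Eq. (16)

Set $\Lambda=\lambda^2$, $\theta=\eta/\Lambda$ and $\nu=\eta^2/\Lambda$. In estimates, $\xi$ and $\eta$ denote their values in one bin at $T_s$, since all other values differ by bounded factors. The symbol $\lesssim$ allows constants independent of $\lambda$ and of the splittings.

*Removal of the small terms.* By Eq. (3), $\int\|Qx\|^2dt\lesssim1/\Lambda$, with or without the terms (b)–(d). The same holds for solutions $x'$ of the adjoint equation, run backward in time. By Duhamel's formula, these terms change $Y_B$ by at most a constant times

$$\int dt\,\Big(\lambda\|Qx'\|\|Qx\|+\|Qx'\|+\|Qx\|+\frac1\lambda\Big)\lesssim\frac1\lambda .$$

We therefore drop them.

*Decay estimates.* The equations now read $\dot x=-(\Lambda\mathsf L+\mathsf A+\mathsf D)x$. Here $\mathsf L=Q\mathsf LQ$ contains $y_l$ and $\Delta$, and is bounded. The operator $\mathsf A=O(\Lambda)$ is the commutator with the $\xi$ and $\eta$ terms. It is antisymmetric and satisfies $\Pi\mathsf A\Pi=0$. The bounded operator $\mathsf D$ comes from (a).

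With $n=\mathsf A\Pi x$, differentiation gives

$$
\frac{d}{dt}\langle Qx,n\rangle\le-\tfrac12\|n\|^2+O\big(\Lambda^2\|Qx\|^2+\|x\|^2\big).
$$

For a small constant $\kappa_0$, the functional $\mathcal E=\|x\|^2+\kappa_0\langle Qx,n\rangle/\Lambda$ is comparable to $\|x\|^2$. By Eq. (3) it satisfies

$$
\dot{\mathcal E}\le-\kappa\big(\Lambda\|Qx\|^2+\|n\|^2/\Lambda\big)+O(\mathcal E/\Lambda).
$$

The entries of $n$ are, up to sign, the numerators in Eq. (A4). Hence $\|n\|^2\gtrsim|\xi|^2\mu^2+\eta^2\|\Pi x\|^2$. For $t\ge t_0$ it follows that

$$
\|x(t)\|\lesssim e^{-\kappa\nu(t-t_0)}\|x(t_0)\|,\qquad\int_{t_0}^1\mu_l^2\,dt\lesssim\frac{\Lambda}{|\xi|^2}\|x(t_0)\|^2 .\tag{A6}
$$

The adjoint equation has the same structure and obeys the same estimates backward in time.

The argument also applies to $\dot\phi=-(K-i\Delta)\phi$ on $\mathbb C^3$, with $\Pi=e_3e_3^\dagger$. Its propagator $F$ over a time $t$ therefore satisfies $\|F\|\lesssim e^{-\kappa\nu t}$. The same holds for the propagator $\bar F$ of the other helicity.

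*The source.* At $\mu_l=0$ the first two lines of Eq. (2) are solved by $\rho=-fFF^\dagger$ and $\bar\rho=-f\bar F\bar F^\dagger$. Subtracting this solution leaves a source in the third line only. Thus, exactly,

$$
Y_B=\sum_l\int_0^1dt\,\mu_l'\,\Sigma_l,\qquad\Sigma_l=-\int_kf\sum_{ij}(J_l)_{ii}\big(|F_{ij}|^2-|\bar F_{ij}|^2\big).\tag{A7}
$$

Here $\mu'_l$ belongs to the adjoint solution with final values $\mu_l'=-28/79$ and $\rho'=\bar\rho'=0$. The entries $(J_l)_{11}$ and $(J_l)_{22}$ are $O(\Lambda)$, and $(J_l)_{33}$ is $O(1)$.

Let $F^0$ be the propagator at $\eta=0$. Its upper $2\times2$ block decays as $e^{-\kappa\Lambda t}$. For $i,j\in\{1,2\}$, Duhamel's formula in $\eta$ gives

$$
|F_{i3}|,\,|F_{3j}|\lesssim\theta\,e^{-\kappa\nu t},\qquad|F_{ij}-F^0_{ij}|\lesssim\theta^2e^{-\kappa\nu t}.\tag{A8}
$$

At $\eta=0$ the phase of $\xi$ can be removed, so $|F^0_{ij}|=|\bar F^0_{ij}|$. The columns $j=1,2$ therefore contribute

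$$|\Sigma_l|\lesssim\nu\,e^{-\kappa\Lambda t}+\theta^2(1+\nu)\,e^{-\kappa\nu t}.$$

Since $|\mu'_l|\lesssim e^{-\kappa\nu(1-t)}$ and $\theta^2=\nu/\Lambda$, their effect on $Y_B$ is $\lesssim\nu(1+\nu)e^{-\kappa\nu}/\Lambda\lesssim1/\Lambda$.

For the column $j=3$, the two helicities differ by a term of size $|\xi|$ in the upper block. Duhamel's formula and Eq. (A8) give, for $i=1,2$,

$$
|F_{i3}-\bar F_{i3}|\lesssim\frac{|\xi|}{\Lambda}\,\theta\,e^{-\kappa\nu t},\qquad|F_{33}-\bar F_{33}|\lesssim\frac{|\xi|}{\Lambda}\,\nu\,e^{-\kappa\nu t}.
$$

This column thus contributes $|\Sigma_l|\lesssim(|\xi|/\Lambda)\,\nu\,e^{-\kappa\nu t}$.

We split the integral (A7) at $t=1/2$ and apply Cauchy-Schwarz with Eq. (A6). A factor $e^{-\kappa\nu}$ comes from $\mu'_l$ in the first half and from $\Sigma_l$ in the second. The contribution to $Y_B$ is at most a constant times

$$
\frac{\sqrt\Lambda}{|\xi|}\cdot\frac{|\xi|}{\Lambda}\,\nu\,e^{-\kappa\nu}\lesssim\frac1\lambda ,
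$$

uniformly in the splittings. This completes the proof of Eq. (16).
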